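\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vX}{\mathsf{X}}
\newcommand{\vY}{\mathsf{Y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Spatially Coupled LDPC Codes Are Optimal\\ for Sub-Block Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codes with sub-block access let a storage device decode a requested sub-block from a short window around it, and turn to longer windows only when the noise requires it. We determine the largest rate at which any code, linear or not, can provide a prescribed family of local, semi-global and global guarantees, when each sub-block may see a different binary memoryless symmetric channel. The answer is a linear program, and spatially coupled low-density parity-check (SC-LDPC) codes achieve it with a linear-time belief-propagation decoder. In particular, every code sequence can be replaced, at an arbitrarily small loss in rate, by one SC-LDPC sequence that decodes every window the original decodes, on all channels at once. For independently varying sub-blocks we find the optimal error exponent of semi-global decoding. We also prove that one code can have failure probability $O(e^{-\varphi(r)})$ at all window radii $r$ if and only if $\sum_r\varphi(r)/r^2<\infty$. The same criterion holds on every fixed noisy symmetric channel. Finally, we show that on two-dimensional arrays of sub-blocks linear codes are no longer optimal.
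\end{abstract}

\section{Introduction}

Spatially coupled low-density parity-check (SC-LDPC) codes solve the basic problem of channel coding in a strong form. One ensemble approaches capacity on all binary memoryless symmetric (BMS) channels of a given capacity, and it does so under belief-propagation (BP) decoding \cite{KRU13}. That theorem concerns a receiver that wants the whole message and reads the whole codeword. This paper treats the corresponding problem for a storage device, whose reader wants one page and would like to read little else.

The model is the sub-block-access code of \cite{CHPB17,RC18}, in which a codeword consists of $M$ sub-blocks (SBs) of $n$ bits laid out on a line. Ram and Cassuto \cite{RC19} constructed SC-LDPC codes that can be read in three modes. \emph{Local} decoding uses only the requested SB, \emph{semi-global} decoding adds $d$ helper SBs around it, and \emph{global} decoding uses everything. The larger modes matter because the noise varies across SBs, so an SB that is too noisy on its own must borrow redundancy from others. In the protographs of \cite{RC19} the modes compete, and raising the threshold of one lowers that of another.

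This leaves two questions. Which combinations of guarantees are possible at all, for arbitrary codes and decoders? And is anything lost by insisting on sparse graphs and BP? We answer the first with an exact formula, and show that the answer to the second is no.

\subsection{Contributions}

Our results hold for all BMS channels, and our converse bounds hold for all codes and decoders.

In Section~\ref{Sec:Profiles} we attach to every code a \emph{span profile}, which divides its redundancy among the intervals of SBs. We show that the profile limits what can be decoded, and we construct SC-LDPC codes with any prescribed profile. In Section~\ref{Sec:Window} we prove that BP decoding of these codes reaches the limit, simultaneously for all windows and channels. This gives the capacity of sub-block access as a linear program (Theorem~\ref{Th:Capacity}).

In Section~\ref{Sec:Varying} we turn to the sub-block varying channel, for which \cite{RC19} gave lower bounds on the success probability of particular protographs. We find the best possible error exponent of semi-global decoding (Theorem~\ref{Th:Exponent}). We then ask how well a single code can serve all window sizes. It cannot be exponentially reliable at all of them, and the exact boundary is the convergence of $\sum_r\varphi(r)/r^2$ (Theorem~\ref{Th:Tail}). This law also governs ordinary memoryless channels (Corollary~\ref{Co:Memoryless}).

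Finally, in Section~\ref{Sec:2D} we show that the capacity theorem has no analogue on two-dimensional arrays, or for completely general demands on a line. In both settings nonlinear codes can beat all linear codes.

The achievability results are asymptotic in $n$. The degrees are large constants that we do not optimize, and the decoder runs full BP inside the window, rather than the one-pass schedule of \cite{RC19}. Theorem~\ref{Th:Capacity} treats arbitrary noise when the whole window is to be decoded. When only the target is to be decoded, it treats excess noise that could fit in one SB. Section~\ref{Sec:Varying} needs no such restriction.

\subsection{Related Work}

LDPC codes with local and global decoding were shown in \cite{RC18} to approach capacity on the binary erasure channel (BEC), with the same erasure probability in all SBs. The papers \cite{RC19,RC20,ERCD22} analyze and optimize coupled protographs with locality. We are not aware of an earlier converse for the joint trade-off under varying noise, or of an earlier optimality proof for any construction in that setting.

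Several of our tools have a history. For linear codes, the span profile counts the rows of a minimal-span parity-check matrix, a standard object in trellis theory \cite{Forney94,KS95}. Entropies of segments of nonlinear codes were used to bound trellis complexity in \cite{RB98}. Our decodability condition is a fractional form of the Hall-type conditions for maximally recoverable codes \cite{GHJY14}, and the special case of a single erased symbol on a line appears in \cite{BEGWY24}. Our density-evolution analysis adapts the potential function and shift argument of \cite{KYMP14,YJNP12}. The additional step is to show that a bad fixed point forces a violation of the Hall condition.

The converse in Theorem~\ref{Th:Exponent} follows Pinsker's argument for decoding with fixed delay \cite{Pinsker67,Sahai08}. Anytime codes \cite{SM06} are exponentially reliable at all delays, but their decoder reads the entire past. Theorem~\ref{Th:Tail} shows that this cannot be avoided. The principle that locality at each scale consumes separate redundancy was used against worst-case errors in \cite{CSS25}. Section~\ref{Sec:2D} rests on the network of \cite{DFZ05}, and on the translation of networks into functional dependencies as in \cite{Riis07}.

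\section{Preliminaries}

\subsection{Densities and Expander Codes}

We identify a BMS channel with its density $x$, and write $x\preceq x'$ if $x$ is degraded with respect to $x'$. The useless and noiseless channels are $\zero$ and $\one$. The variable-node and check-node convolutions are $\circledast$ and $\boxtimes$. If $\Lambda$ is the log-likelihood ratio of $x$ and $\Theta=\tanh^2(\Lambda/2)$, we put $\mu_j(x)=\E\,\Theta^j$ and $Z(x)=\E\sqrt{1-\Theta}$. The capacity is $C(x)$, the entropy is $H(x)=1-C(x)$, and the bit error probability is $P_e(x)$.

\begin{fact}[{\cite[Ch.~4]{RU08}, \cite[Sec.~II]{KYMP14}}]\label{Fact:BMS}~
\begin{enumerate}
\item The set of densities is compact under weak convergence of $\Theta$, and monotone sequences converge. Both convolutions are continuous, monotone, and affine in each argument. The functionals $\mu_j,C,Z$ are continuous and affine, and $\mu_j$ is monotone.
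\item $\mu_j(x\boxtimes y)=\mu_j(x)\mu_j(y)$ and $Z(x\circledast y)=Z(x)Z(y)$.
\item $C(x)=\sum_{j\ge1}\gamma_j\mu_j(x)$, where $\gamma_j=1/(2j(2j-1)\ln2)$ and $\sum_j\gamma_j=1$.
\item $C(x\circledast y)+C(x\boxtimes y)=C(x)+C(y)$.
\item $2P_e(x)\le H(x)\le Z(x)\le\sqrt{1-\mu_1(x)}$.
\end{enumerate}
\end{fact}

We write $(x,y)=C(x\boxtimes y)=\sum_j\gamma_j\mu_j(x)\mu_j(y)$, and extend this form bilinearly to differences of densities. For a nonnegative combination $\nu$ of densities with total weight $|\nu|$, the compound Poisson density is $\exp(\nu)=e^{-|\nu|}\sum_{j\ge0}\nu^{\circledast j}/j!$.

\begin{fact}[\cite{SS96}]\label{Fact:SS}
For every $\delta>0$ there is $\eta(\delta)>0$ with the following property. For all large multiples $n$ of a fixed integer, there is an LDPC code of length $n$, with bounded degrees and at most $\delta n$ checks, for which bit flipping corrects any $\eta(\delta)n$ errors in time $O(n)$.
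\end{fact}

\subsection{Sub-Block-Access Codes}

A code is a set $\mathcal C\subseteq(\{0,1\}^n)^M$, and its rate is $\log_2|\mathcal C|/(Mn)$. The stored word $X=(X_1,\dots,X_M)$ is uniform on $\mathcal C$. The bits of SB $m$ pass independently through a BMS channel $c_m$, giving the output $Y_m$. The decoder knows the channels. We put $h_m=H(c_m)$, which for a BEC is the erasure probability. For a set $A$ of SBs we write $h(A)=\sum_{m\in A}h_m$ and $X_A=(X_m)_{m\in A}$. A \emph{window} $W$ is an interval of SBs. In a code sequence, $M$ is fixed and $n\to\infty$.

\begin{definition}\label{Def:Spec}
A \emph{demand} is a triple $(T,W,c)$ with $T\subseteq W$. A code sequence \emph{meets} it if, under the channels $c$, the targets $X_T$ can be recovered from $Y_W$ with error probability tending to zero. A \emph{specification} $\mathcal S$ is any family, finite or infinite, of guarantees of the following two kinds.
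\begin{enumerate}
\item A \emph{window guarantee} $(W,c)$ is the demand $(W,W,c)$.
\item A \emph{semi-global guarantee} $(m,W,\epsilon,b)$ has $m\in W$, $\epsilon,b\ge0$ and $\epsilon+b\le1$. It consists of all demands $(\{i\},\{i\},c)$ with $i\in W$ and $h_i\le\epsilon$, and all demands $(\{m\},W,c)$ with $\sum_{i\in W}(h_i-\epsilon)^+\le b$.
\end{enumerate}
The \emph{capacity} $R^*(\mathcal S)$ is the supremum of the limiting rates of code sequences that meet every demand in $\mathcal S$.
\end{definition}

Local and global decoding are the window guarantees with $|W|=1$ and $|W|=M$. In a semi-global guarantee, $\epsilon$ is the local threshold and $b$ is a budget of excess noise, which may be spread over the window in any way. The helpers need not be decoded.

\begin{example}\label{Ex:Running}
Fix $\epsilon$ and $b>0$ with $\epsilon+b\le1$. Give every target $m$ two semi-global guarantees with local threshold $\epsilon$: budget $b$ in the window of radius $2$ around $m$, and budget $b/3$ in the window of radius $1$. These correspond to $d=4$ and $d=2$ helpers. We return to this specification below.
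\end{example}

\section{Span Profiles}\label{Sec:Profiles}

\begin{definition}\label{Def:Profile}
A \emph{span profile} $\rho$ assigns a weight $\rho_J\ge0$ to every interval $J\subseteq\{1,\dots,M\}$. Its rate is $R(\rho)=1-\frac1M\sum_J\rho_J$. For arbitrary sets of SBs $A\subseteq S$, let
\[
\rho(S;A)=\sum_{J\subseteq S,\ J\cap A\ne\emptyset}\rho_J .
\]
The set $S$ is \emph{closed} under the channels $c$ if $h(A)\le\rho(S;A)$ for every $A\subseteq S$.
\end{definition}

One may think of $\rho_Jn$ as a number of parity checks that involve exactly the SBs in $J$. A set is then closed if each of its parts is touched by enough checks to pay for its noise.

\subsection{A Bound for All Codes}

A general code has no parity checks, and a linear code may have checks that skip SBs. Nevertheless, every code obeys the bound that this picture suggests.

\begin{theorem}\label{Th:Converse}
Every code of rate $R$ has a span profile $\rho$, with entries in $[0,1]$ and $R(\rho)=R$, that has the following property. Let the channels be fixed, or random and independent of $X$. Let $W$ be a window and $A\subseteq W$, and suppose that each $X_m$ with $m\in A$ can be recovered from $Y_W$ with error probability $p_m$. Then
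\begin{equation}\label{Eq:Converse}
\rho(W;A)\ \ge\ \E\,h(A)-3\sum_{m\in A}\sqrt{p_m}.
\end{equation}
\end{theorem}

\begin{proof}
Define
\[
\rho_{\{j\}}=1-\frac{H(X_j)}n,\qquad
\rho_{[i,j]}=\frac1n\,I\big(X_i;X_j\mid X_{[i+1,j-1]}\big)\quad(i<j).
\]
By the chain rule, $\sum_{i=a}^j\rho_{[i,j]}=1-H(X_j\mid X_{[a,j-1]})/n$. Summing over $j$ shows that
\begin{equation}\label{Eq:Mobius}
\sum_{J\subseteq B}\rho_J=|B|-\frac{H(X_B)}n
\end{equation}
for every interval $B$. Taking $B=[1,M]$ gives $R(\rho)=R$.

For an arbitrary set $B$, apply \eqref{Eq:Mobius} to each maximal interval of $B$. Since entropy is subadditive, \eqref{Eq:Mobius} then holds with ``$\le$''. We use the equality for $W$ and the inequality for $W\setminus A$, and get
\begin{equation}\label{Eq:Cond}
\rho(W;A)\ge|A|-\frac1nH(X_A\mid X_{W\setminus A}).
\end{equation}
Given $X_{W\setminus A}$ and $c$, the outputs $Y_{W\setminus A}$ are independent of $(X_A,Y_A)$. Hence
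\[
H(X_A\mid X_{W\setminus A})\le I(X_A;Y_A\mid X_{W\setminus A},c)+H(X_A\mid Y_W,c).
\]
The first term is at most $n(|A|-\E h(A))$. For the second, the binary entropy function is at most $2\sqrt p$, so Fano's inequality gives
\begin{equation}\label{Eq:Fano}
H(X_m\mid Y_W,c)\le2\sqrt{p_m}+np_m\le3n\sqrt{p_m}.
\end{equation}
Substituting both bounds in \eqref{Eq:Cond} proves \eqref{Eq:Converse}.
\end{proof}

\subsection{An SC-LDPC Construction}

We now realize any profile by a sparse graph. The code is coupled along two axes. Coupling across SBs is dictated by $\rho$, and determines which windows can be decoded. Coupling across the layers of each SB allows BP to decode them.

\begin{construction}\label{Con:Code}
The inputs are a profile $\rho$, a slack $\delta\in(0,1]$, and integers $k\ge2,w,L,n_0$. Put $\sigma_J=\rho_J+\delta$ if $|J|=1$, and $\sigma_J=\rho_J$ otherwise.
\begin{enumerate}
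\item Split each SB into layers $1,\dots,L$ of $n_0$ bits, so that $n=Ln_0$. Layers with other indices consist of virtual bits fixed to zero.
\item For each interval $J$ and each position $z\in\{2-w,\dots,L\}$, create $\lfloor\sigma_Jn_0\rfloor$ checks of \emph{span} $J$. Each has $k$ edges into every SB $m\in J$. Each edge goes to an independent uniform bit in layers $z,\dots,z+w-1$ of that SB.
\item Add to each SB the at most $\delta n$ checks of Fact~\ref{Fact:SS}.
\end{enumerate}
To decode in a window $W$, run $t$ iterations of BP on the checks of step 2 whose span lies in $W$. Then take hard decisions and run bit flipping in each SB, using the checks of step 3.
\end{construction}

When all parameters other than $n_0$ are fixed, the graph has $O(n)$ edges and the decoder takes $O(n)$ operations. Counting checks, the rate is at least
\begin{equation}\label{Eq:Rate}
1-\Big(1+\frac wL\Big)\big(1-R(\rho)+\delta\big)-\delta .
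\end{equation}

\section{Decoding in a Window}\label{Sec:Window}

\subsection{Density-Evolution Analysis}

Fix a set $S$ of SBs, and keep only the checks whose span lies in $S$. Let $x=(x_m)_{m\in S}$ and $y=(y_{J,m})_{m\in J\subseteq S}$ be vectors of densities, ordered componentwise. The variable and check updates are
\[
\vX_m(y)=c_m\circledast\exp\Big(k\sum_{J\ni m}\sigma_Jy_{J,m}\Big),\qquad
\vY_{J,m}(x)=x_m^{\boxtimes(k-1)}\boxtimes\Big(\underset{i\in J\setminus\{m\}}{\boxtimes}x_i^{\boxtimes k}\Big).
\]
Let $x_{(i)}^t$ be the vector of densities leaving layer $i$ after $t$ iterations, and let $y_{(z)}^t$ be the vector leaving position $z$. Define the averages
\[
\bar x_{(z)}=\frac1w\sum_{j=0}^{w-1}x_{(z+j)},\qquad \bar y_{(i)}=\frac1w\sum_{j=0}^{w-1}y_{(i-j)}.
\]
As $n_0\to\infty$, a bit receives a Poisson number of edges, with mean $k\sigma_J/w$, from each span and position that can reach it. Density evolution is therefore
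\begin{equation}\label{Eq:DE}
y^t_{(z)}=\vY(\bar x^t_{(z)}),\qquad x^{t+1}_{(i)}=\vX(\bar y^t_{(i)})\quad(1\le i\le L),
\end{equation}
with $x^0_{(i)}=\zero$ for $1\le i\le L$, and $x^t_{(i)}=\one$ for all other $i$. Because the degrees are Poisson, $x^t_{(i)}$ is also the density of the bit estimates in layer $i$.

We fix a sequence of graphs whose empirical distribution of bounded-depth neighborhoods converges to that of the limiting tree. Such a sequence exists because this convergence holds in probability for the ensemble, and its choice does not involve the channels. For this sequence, and for all windows and channels, the fraction of wrong bits after $t$ iterations converges in probability to the value given by density evolution. Indeed, its mean converges, and its variance vanishes because all but a vanishing fraction of pairs of bits have disjoint neighborhoods. This is the usual justification of density evolution \cite{RU08}.

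The next lemma compares \eqref{Eq:DE} with a fixed point of the uncoupled updates. Put
\[
\ell_J(x)=C\Big(\underset{m\in J}{\boxtimes}x_m^{\boxtimes k}\Big),\qquad K=k\sum_{J\subseteq S}\sigma_J|J| .
\]

\begin{lemma}\label{Lem:Potential}
For all channels and all $w,L$, there is a vector $x=\vX(\vY(x))$ such that $\lim_tx^t_{(i)}\succeq x$ for every $i$, and
\begin{equation}\label{Eq:Potential}
\sum_{J\subseteq S}\sigma_J\big(1-\ell_J(x)\big)\le\sum_{m\in S}\min\big\{h_m,\,2\sqrt{H(x_m)}\big\}+\frac Kw .
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{App:Potential}.
\end{proof}

For large $k$, the left side of \eqref{Eq:Potential} counts the checks that touch undecoded SBs, and the right side counts the noise in those SBs. So \eqref{Eq:Potential} says that BP can stall only on a set that violates Definition~\ref{Def:Profile}.

\begin{theorem}\label{Th:BP}
For every profile $\rho$ and every $\delta\in(0,1]$ there are $k,w,L,t$ for which Construction~\ref{Con:Code} gives a code sequence of rate at least $R(\rho)-3\delta$ with the following property. For all channels $c$, all windows $W$ and all closed sets $S\subseteq W$, decoding in $W$ recovers $X_S$ with error probability tending to zero.
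\end{theorem}

\begin{proof}
Let $\tau=\min\{\eta(\delta),(\delta/8M)^2\}$. Choose $k$ so that $e^{-k\tau^2}\le\delta/8$. Choose $w$ so that $K/w\le\delta/4$ for every $S$. Finally, choose $L$ so that \eqref{Eq:Rate} is at least $R(\rho)-3\delta$.

Let $S\subseteq W$ be closed. Deleting the checks whose span is not in $S$ can only degrade the densities, so it suffices to analyze \eqref{Eq:DE}. Take $x$ from Lemma~\ref{Lem:Potential}, and let $A=\{m\in S:H(x_m)\ge\tau\}$. For $m\in A$, Fact~\ref{Fact:BMS} gives $\mu_1(x_m)\le1-\tau^2$. Since $\mu_j\le\mu_1\le1$, every $J$ that meets $A$ has
\[
\ell_J(x)\le(1-\tau^2)^k\le\delta/8 .
\]
As $S$ is closed, the total $\sigma$-weight of these intervals is at least $h(A)+\delta|A|$, a quantity that is at most $2|A|$. The left side of \eqref{Eq:Potential} is therefore at least $h(A)+\frac34\delta|A|$. The right side is at most
\[
h(A)+2M\sqrt\tau+\frac\delta4\le h(A)+\frac\delta2 .
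\]
Hence $|A|\le2/3$, so $A$ is empty.

It follows that for some $t$, every component of every $x^t_{(i)}$ has entropy below $\tau$. The set of channel vectors for which a given $t$ suffices is open and grows with $t$. The set of channel vectors for which $S$ is closed is compact. So one $t$ suffices for all of them, and for all of the finitely many sets $S$.

After $t$ iterations the error probability of each bit in $S$ is below $\tau/2$. With probability tending to one, each SB in $S$ then has at most $\eta(\delta)n$ errors, and bit flipping removes them.
\end{proof}

\subsection{The Capacity of Sub-Block Access}

\begin{theorem}\label{Th:Capacity}
For every specification $\mathcal S$, the capacity $R^*(\mathcal S)$ is the maximum of $R(\rho)$ over span profiles that satisfy:
\begin{enumerate}
\item for each window guarantee $(W,c)$,
\[
\rho(W;A)\ge h(A)\quad\text{for all }A\subseteq W;
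\]
\item for each semi-global guarantee $(m,W,\epsilon,b)$,
\[
\rho(W;\{m\})\ge\epsilon+b,\qquad \rho_{\{i\}}\ge\epsilon\quad\text{for all }i\in W .
\]
\end{enumerate}
Every rate below $R^*(\mathcal S)$ is achieved by Construction~\ref{Con:Code} and its decoder.
\end{theorem}

For each pair $(W,A)$ only the largest right side matters. So this is a finite linear program, even when $\mathcal S$ is infinite.

\begin{proof}
Suppose that a code sequence meets $\mathcal S$. Pass to a subsequence along which the profiles of Theorem~\ref{Th:Converse} converge, and let $\rho$ be the limit. By \eqref{Eq:Converse}, $\rho(W;A)\ge h(A)$ for every demand $(T,W,c)$ in $\mathcal S$ and every $A\subseteq T$. This gives condition 1. For condition 2, use the local demands on the $\mathrm{BEC}(\epsilon)$, and the demand in which $c_m=\mathrm{BEC}(\epsilon+b)$ and all helpers are noiseless.

Conversely, let $\rho$ be feasible. By Theorem~\ref{Th:BP}, it is enough to show that the targets of each demand lie in a closed subset of its window. This is immediate for window guarantees and local demands.

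Consider a demand $(\{m\},W,c)$ of a semi-global guarantee. If $m\in A\subseteq W$, then
\begin{equation}\label{Eq:Through}
h(A)\le\epsilon|A|+b\le\sum_{i\in A\setminus\{m\}}\rho_{\{i\}}+\rho(W;\{m\})\le\rho(W;A).
\end{equation}
Let $S\subseteq W$ maximize $\Phi(S)=\sum_{J\subseteq S}\rho_J-h(S)$. Every maximizer is closed, because
\[
\Phi(S)-\Phi(S\setminus A)=\rho(S;A)-h(A).
\]
If $m\notin S$, then \eqref{Eq:Through} with $A=W\setminus S$ gives $\Phi(W)\ge\Phi(S)$, so $W$ is also a maximizer. In either case some closed subset of $W$ contains $m$.
\end{proof}

Taking $\mathcal S$ to be all the guarantees that a given sequence meets, we obtain the following.

\begin{corollary}\label{Co:Dominate}
Consider any code sequence whose rates tend to $R$, with any decoders, and let $\delta>0$. There is a sequence of SC-LDPC codes of rate at least $R-\delta$, with a linear-time BP-based decoder, that meets every window guarantee and every semi-global guarantee met by the given sequence.
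\end{corollary}

\begin{example}\label{Ex:Solved}
We solve Example~\ref{Ex:Running} as $M\to\infty$. Put weight $\epsilon$ on each SB and weight $b/3$ on each interval of three SBs. Add $b$ to the two SBs at each end. This profile is feasible, and its rate tends to $1-\epsilon-b/3$.

For the converse, subtract $\epsilon$ from each singleton and sum the radius-$2$ constraints over $m$. An interval of length $s$ is counted $\min\{s,6-s\}^+\le3$ times, so the remaining weight is at least $Mb/3$. Hence the capacity tends to $1-\epsilon-b/3$.

Equality forces all but $o(M)$ of the remaining weight onto intervals of length three. The radius-$1$ constraints then force it to be spread evenly over them, again up to $o(M)$. So the optimal profile is essentially unique, and it is a coupled chain with memory $2$. Block codes on disjoint triples have the same rate, but fail the radius-$1$ guarantee.
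\end{example}

\begin{example}
Require local decoding whenever $h_m\le\epsilon$, and global decoding for every channel vector in a nonempty family $\mathcal F$. Then
\[
R^*=1-\sup_{c\in\mathcal F}\frac1M\sum_{m=1}^M\max\{h_m,\epsilon\}.
\]
For the converse, take $A=\{m:h_m>\epsilon\}$ in the global constraint and add the local constraints outside $A$. For achievability, put weight $\epsilon$ on each SB and the remaining weight on $[1,M]$. When $\mathcal F$ consists of one uniform BEC that is noisier than $\epsilon$, this is the capacity result of \cite{RC18}. In general, the price of locality is the local redundancy that goes unused in SBs that are cleaner than $\epsilon$.
\end{example}

\section{Semi-Global Decoding Over the Varying Channel}\label{Sec:Varying}

We now let $c_1,\dots,c_M$ be i.i.d.\ random BMS channels, as in \cite{MS84}, and write $h=H(c_1)$. The case in which each $c_m$ is a BEC is the model of \cite{RC19}. We assume throughout that
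\begin{equation}\label{Eq:Range}
\E h<1-R<\operatorname{ess\,sup}h .
\end{equation}
Thus the rate $R$ is below capacity, but some SBs are too noisy to be decoded alone.

For a given code, let $P_r$ be the probability of failing to recover $X_m$ from the outputs and channels in $[m-r,m+r]\cap[1,M]$, averaged over $m$. This is semi-global decoding with $d=2r$ helpers. For the codes of Theorem~\ref{Th:BP}, bounded convergence shows that $\limsup_nP_r$ is at most the average probability that no closed subset of the window contains $m$.

\subsection{One Window Size}

Define
\[
E(R)=\sup_{\theta\ge0}\big\{\theta(1-R)-\ln\E e^{\theta h}\big\}.
\]
In the range \eqref{Eq:Range}, this function is positive, finite and continuous.

\begin{theorem}\label{Th:Exponent}
Let $P_r^*$ be the infimum of $P_r$ over all $M$, all $n$, and all codes of rate at least $R$. Then
\[
\lim_{r\to\infty}-\frac1r\ln P_r^*=E(R).
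\]
Construction~\ref{Con:Code} and its decoder attain this exponent for every $M$ divisible by $r+1$.
\end{theorem}

\begin{proof}
See Appendix~\ref{App:Exponent}.
\end{proof}

\begin{remark}
The decoder reads $2r+1$ SBs, but the exponent is that of a block code on $r+1$ SBs. The converse remains true even if all SBs to the left of the target are revealed to the decoder without noise.
\end{remark}

\subsection{All Window Sizes}

The codes of Theorem~\ref{Th:Exponent} are designed for one radius. A practical reader widens the window until decoding succeeds, and so needs one code that is good at all radii.

\begin{definition}\label{Def:Attain}
A nondecreasing function $\varphi:\mathbb N\to[0,\infty)$ is \emph{attainable} at rate $R$ if there are a constant $\kappa$, and codes of rate at least $R$ with arbitrarily large $M$, such that $P_r\le\kappa e^{-\varphi(r)}$ for all $r\le M$. The SB length $n$ may depend on $M$ in any way.
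\end{definition}

\begin{theorem}\label{Th:Tail}
Under \eqref{Eq:Range}, $\varphi$ is attainable at rate $R$ if and only if
\begin{equation}\label{Eq:LogSum}
\sum_{r\ge1}\frac{\varphi(r)}{r^2}<\infty .
\end{equation}
When \eqref{Eq:LogSum} holds, $\varphi$ is attained by Construction~\ref{Con:Code} and its decoder.
\end{theorem}

For example, the tail $e^{-r/\ln^2r}$ is attainable and the tail $e^{-r/\ln r}$ is not. The criterion does not depend on the rate or on the channel law. Since $\varphi$ is nondecreasing, \eqref{Eq:LogSum} is equivalent to $\sum_j\varphi(2^j)2^{-j}<\infty$.

\begin{proof}
Sufficiency is proved in Appendix~\ref{App:Tail}. We prove necessity, using only the second inequality in \eqref{Eq:Range}.

Choose $\gamma>0$ and $q\in(0,1)$ such that $\Pr(h\ge h^*)\ge q$, where $h^*=1-R+\gamma$. Let $s(r)$ be the largest integer $s\in[0,r]$ with
\[
\kappa e^{-\varphi(r)}q^{-s}\le(\gamma/12)^2,
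\]
and put $s(r)=0$ if there is none. Take one of the codes in Definition~\ref{Def:Attain}, and let $\rho$ be its profile. Fix $r\le\gamma M/4$, and suppose that $s=s(r)\ge1$. Let $p_m$ be the failure probability for target $m$ at radius $r$.

Let $A$ be an interval of $s$ SBs, and let $W$ extend it by $r$ on each side, within $[1,M]$. Then $|W|\le3r$. Condition on the event that $h_m\ge h^*$ for all $m\in A$. This event has probability at least $q^s$, so it raises each $p_m$ by a factor of at most $q^{-s}$. Theorem~\ref{Th:Converse} gives
\[
\rho(W;A)\ge sh^*-3\sum_{m\in A}\sqrt{p_mq^{-s}} .
\]
Sum this over the $M-s+1$ choices of $A$. An interval $J$ meets at most $|J|+s$ of them, and each $m$ lies in at most $s$. Using $\sum_J\rho_J\le M(1-R)$ and the concavity of the square root, we get
\[
sM(1-R)+\sum_{|J|\le3r}|J|\rho_J\ \ge\ (M-s)sh^*-3sM\sqrt{P_rq^{-s}}\ \ge\ sM\Big(h^*-\frac\gamma2\Big).
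\]
Therefore
\begin{equation}\label{Eq:Scale}
\sum_{|J|\le3r}|J|\rho_J\ge\frac\gamma2Ms(r),
\end{equation}
which also holds trivially when $s(r)=0$.

Now take $r=2^j$, divide \eqref{Eq:Scale} by $2^j$, and sum over all $j$ with $2^j\le\gamma M/4$. Each $\rho_J$ receives a coefficient of at most $|J|\sum_{2^j\ge|J|/3}2^{-j}\le6$. Hence
\[
\sum_{2^j\le\gamma M/4}s(2^j)2^{-j}\le\frac{12}\gamma .
\]
As $M$ is arbitrarily large, the full series converges. In particular, $s(2^j)<2^j$ for large $j$. For such $j$, the maximality of $s(2^j)$ gives
\[
\varphi(2^j)\le\big(s(2^j)+1\big)\ln\frac1q+\ln\frac{144\kappa}{\gamma^2}.
\]
Thus $\sum_j\varphi(2^j)2^{-j}<\infty$.
\end{proof}

The necessity proof holds for every $n$, including $n=1$. It therefore applies to ordinary channel coding, where $P_r$ is the probability of failing to recover a code bit from the $2r+1$ outputs around it.

\begin{corollary}\label{Co:Memoryless}
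Fix a BMS channel $c\ne\one$ and a rate $0<R<C(c)$. Let $n=1$, and send every bit through $c$. Then $\varphi$ is attainable at rate $R$ if and only if \eqref{Eq:LogSum} holds. In particular, no family of codes of positive rate has $P_r\le\kappa e^{-\beta r}$ at all radii, for any $\beta>0$.
\end{corollary}

\begin{proof}
See Appendix~\ref{App:Memoryless}. The codes used there are not sparse, and are decoded by maximum likelihood.
\end{proof}

\section{Two-Dimensional Arrays and General Demands}\label{Sec:2D}

Ram and Cassuto also proposed arranging the SBs in a two-dimensional array \cite{RC19}, where the natural windows are rectangles. Another natural extension is to allow arbitrary demands $(T,W,c)$ on a line. We show that Corollary~\ref{Co:Dominate} fails in both settings, and that no other linear construction can repair it.

\begin{fact}[\cite{DFZ05}]\label{Fact:DFZ}
There is a finite acyclic network with unit-capacity edges that has a coding solution over an alphabet of size four, but whose linear coding capacity is at most $10/11$. That is, every binary linear solution with $a$ bits per message and $n$ bits per edge has $a/n\le10/11$.
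\end{fact}

\begin{theorem}\label{Th:2D}
There is a finite family of window guarantees with rectangular windows on a two-dimensional array for which linear codes do not achieve capacity. The same is true for a finite family of single-target demands on a line.
\end{theorem}

\begin{proof}
Take the network of Fact~\ref{Fact:DFZ}, and let $N$ be its number of messages. Introduce a variable for each message and each edge. The network imposes dependencies of the form ``$v$ is a function of the variables in $P$'', one for each edge and one for each message requested by a receiver. We omit those with $v\in P$.

Form an array with a column for each variable and a row for each dependency. Call a cell \emph{live} if its variable occurs in its dependency. Each column has a live cell. Impose the following window guarantees, in which every SB is either noiseless or completely erased.
\begin{enumerate}
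\item Each cell that is not live is decodable from itself when it is erased.
\item Each column is decodable when any one of its live cells is noiseless and its other cells are erased.
\item Each row is decodable when the cell of its dependent variable $v$ is erased and its other cells are noiseless.
\end{enumerate}
For even $n$, take $n/2$ copies of the network solution. Write the value of each variable in all live cells of its column, and write zeros elsewhere. This code meets all the guarantees and has $2^{Nn}$ codewords.

Now consider a linear code. On these channels its error probability is either zero or at least $1/2$, so for large $n$ it must be zero. Then the cells that are not live are zero, and the live cells of a column are invertible linear functions of one another. Choose one live cell per column to represent its variable. Every dependency then holds through a linear map.

Since the network is acyclic, the codeword is determined by the $N$ message cells. These range over a subspace $U$ of $(\mathbb F_2^n)^N$, say of codimension $\Delta$. The intersection of $U$ with each coordinate block has dimension at least $n-\Delta$, and the product of these intersections lies in $U$. This gives a linear solution with $n-\Delta$ bits per message. By Fact~\ref{Fact:DFZ}, $\Delta\ge n/11$. So a linear code has at most $2^{(N-1/11)n}$ codewords.

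On a line, use one SB per variable. For each dependency, impose the demand with target $v$ and window $[1,M]$, in which $P$ is noiseless and all other SBs are erased. The same two arguments apply.
\end{proof}

\appendices

\section{Proof of Lemma~\ref{Lem:Potential}}\label{App:Potential}

All intervals $J$ in this appendix lie in $S$.

\emph{Step 1: the potential.} Define
\begin{gather*}
[x,y]=k\sum_J\sigma_J\sum_{m\in J}(x_m,y_{J,m}),\qquad G(x)=\sum_J\sigma_J\ell_J(x),\\
F(y)=[\one,y]-\sum_{m\in S}\big(C(\vX_m(y))-C(c_m)\big).
\end{gather*}
Let $y\preceq y'$ and $y_s=(1-s)y+sy'$. Differentiating the Poisson series and using Fact~\ref{Fact:BMS}(4) gives
\begin{equation}\label{Eq:Deriv}
\frac d{ds}C(\vX_m(y_s))=k\sum_{J\ni m}\sigma_J\big(\one-\vX_m(y_s),\,y'_{J,m}-y_{J,m}\big).
\end{equation}
Hence $\frac d{ds}F(y_s)=[\vX(y_s),y'-y]$. Similarly, for $x\preceq x'$ and $x_s=(1-s)x+sx'$, the product rule gives $\frac d{ds}G(x_s)=[x'-x,\vY(x_s)]$. All moments of $y'-y$ and of $x'-x$ are nonnegative, and $\vX,\vY$ are monotone. Therefore
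\begin{equation}\label{Eq:Convex}
F(y')-F(y)\le[\vX(y'),y'-y],\qquad G(x')-G(x)\le[x'-x,\vY(x')].
\end{equation}

\emph{Step 2: a half-infinite chain.} Run \eqref{Eq:DE} on all layers $i\le L$, starting from $\zero$, and keep $x_{(i)}=\one$ only for $i>L$. By induction, the resulting densities are degraded with respect to those of the original chain, and they increase in both $t$ and $i$. Their limits as $t\to\infty$, denoted $x_{(i)}$ and $y_{(z)}$, satisfy
\[
x_{(i)}\succeq\vX(\bar y_{(i)}),\qquad y_{(z)}=\vY(\bar x_{(z)})
\]
for all integers $i,z$, with equality in the first relation for $i\le L$. Far to the right, both sequences equal $\one$. To the left they decrease to limits $x,y$, and continuity gives $x=\vX(y)$ and $y=\vY(x)$. This $x$ satisfies the first claim of the lemma.

\emph{Step 3: a shift.} Write $\nabla a_{(i)}=a_{(i)}-a_{(i-1)}$. All terms in the following series are nonnegative, so they may be rearranged. Telescoping and \eqref{Eq:Convex} give
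\begin{align*}
F(\one)-F(y)&\le\sum_i[x_{(i)},\nabla\bar y_{(i)}]=\sum_z[\bar x_{(z)},\nabla y_{(z)}],\\
G(\one)-G(x)&\le\sum_z[\nabla\bar x_{(z)},y_{(z-1)}]+\sum_z[\nabla\bar x_{(z)},\nabla y_{(z)}].
\end{align*}
Each moment of $\nabla\bar x_{(z)}=(x_{(z+w-1)}-x_{(z-1)})/w$ lies in $[0,1/w]$. Each moment of $\nabla y_{(z)}$ is nonnegative and sums over $z$ to at most one. So the last series is at most $K/w$.

The other two series in $z$ together telescope to $[\one,\one]-[x,y]$. Also $F(\one)\ge[\one,\one]-h(S)$ and $G(\one)=\sum_J\sigma_J$. Adding the two inequalities, we obtain
\begin{equation}\label{Eq:Shift}
\sum_J\sigma_J\big(1-\ell_J(x)\big)\le h(S)+F(y)-[x,y]+\frac Kw=\sum_{m\in S}u_m+\frac Kw ,
\end{equation}
where
\[
u_m=H(x_m)+k\sum_{J\ni m}\sigma_J\,(\one-x_m,\,y_{J,m}).
\]

\emph{Step 4: two bounds on $u_m$.} Integrate \eqref{Eq:Deriv} along the segment from $\zero$ to $y$. On this segment $\vX_m(y_s)\preceq x_m$, so
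\[
h_m-H(x_m)\ge k\sum_{J\ni m}\sigma_J(\one-x_m,y_{J,m}).
\]
This says that $u_m\le h_m$.

Next, put $\lambda=k\sum_{J\ni m}\sigma_J\mu_1(y_{J,m})$. Since $\mu_j\le\mu_1$, we have $(\one-x_m,y_{J,m})\le H(x_m)\mu_1(y_{J,m})$. Hence $u_m\le(1+\lambda)H(x_m)$. On the other hand, $Z\le1-\mu_1/2$, and so
\[
H(x_m)\le Z(x_m)\le\exp\Big(-k\sum_{J\ni m}\sigma_J\big(1-Z(y_{J,m})\big)\Big)\le e^{-\lambda/2}.
\]
It follows that $u_m\le(1+\lambda)e^{-\lambda/4}\sqrt{H(x_m)}\le2\sqrt{H(x_m)}$. Inserting both bounds in \eqref{Eq:Shift} proves \eqref{Eq:Potential}. \qed

\section{Proof of Theorem~\ref{Th:Exponent}}\label{App:Exponent}

\emph{Achievability.} Partition the SBs into intervals $J$ of length $r+1$, and give each the weight $\rho_J=(r+1)(1-R-1/r)$. Each $J$ lies in the window of each of its members, and it is closed if $h(J)\le\rho_J$. Apply Theorem~\ref{Th:BP} with $\delta=1/(3r)$. By the Chernoff bound, for large $r$ and then large $n$,
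\[
P_r\le2e^{-(r+1)E(R+1/r)}.
\]

\emph{Converse.} Fix a small $\gamma>0$. Let $Q$ be the exponential tilt of the channel law by $e^{\theta h}$, with $\theta$ chosen so that $\E_Qh=1-R+\gamma$. Its log-likelihood ratio with respect to the true law is bounded, and has $Q$-mean $E(R-\gamma)$.

Take any code of rate at least $R$, and let $p_m$ be the failure probability of its decoder for target $m$. Let $p'_m$ be the failure probability of the same decoder when $c_m,\dots,c_{m+r}$ are drawn from $Q$, while the channels to the left of $m$ keep the true law. Indices beyond $M$ carry dummy channels.

Suppose that all channels are drawn from $Q$. An observer who knows $X_{[1,m-1]}$ can simulate the left half of the window under the true law, and so can recover $X_m$ with error probability $p'_m$. The chain rule and Fano's inequality, in the form \eqref{Eq:Fano}, give
\[
Mn\gamma\le H(X\mid Y,c)=\sum_mH(X_m\mid X_{[1,m-1]},Y,c)\le3n\sum_m\sqrt{p'_m}.
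\]
So the average of the $p'_m$ is at least $\gamma^2/9$.

Let $\xi_r$ be the $Q$-probability that the log-likelihood ratio of $r+1$ channels exceeds $(r+1)(E(R-\gamma)+\gamma)$. It does not depend on the code, and $\xi_r\to0$ by the law of large numbers. A change of measure gives
\[
p_m\ge e^{-(r+1)(E(R-\gamma)+\gamma)}(p'_m-\xi_r).
\]
Average over $m$, let $r\to\infty$, and then let $\gamma\to0$. \qed

\section{Proof of Sufficiency in Theorem~\ref{Th:Tail}}\label{App:Tail}

Choose $\alpha$ with $\E h<\alpha<1-R$, and then $\theta>0$ with $\E e^{\theta(h-\alpha)}\le1$. Put
\[
a_j=\frac{\varphi(2^{j+1})+\ln4}\theta .
\]
By \eqref{Eq:LogSum}, there is $j_0$ such that $\alpha+\sum_{j>j_0}a_j2^{-j}<1-R$. Let $M>2^{j_0}$ be a power of two. Give weight $\alpha2^{j_0}$ to each dyadic interval of length $2^{j_0}$, and weight $a_j$ to each dyadic interval of length $2^j>2^{j_0}$. Then $R(\rho)>R$.

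For a dyadic interval $J$, define its deficiency by
\[
D(J)=\max_{A\subseteq J}\{h(A)-\rho(J;A)\}\ge0 .
\]
Thus $J$ is closed exactly when $D(J)=0$. At length $2^{j_0}$ we have $D(J)=(h(J)-\alpha|J|)^+$, so $\E e^{\theta D(J)}\le2$.

If $J$ has length $2^j>2^{j_0}$ and halves $J',J''$, then
\[
D(J)\le\big(D(J')+D(J'')-a_j\big)^+ .
\]
The deficiencies of the two halves are independent. Assuming the bound $\E e^{\theta D}\le2$ for each of them, we get
\[
\E e^{\theta(D(J')+D(J'')-a_j)}\le4e^{-\theta a_j}=e^{-\varphi(2^{j+1})}\le1 .
\]
This implies both $\E e^{\theta D(J)}\le2$, which continues the induction, and $\Pr(D(J)>0)\le e^{-\varphi(2^{j+1})}$.

For $r\le M$, put $j=\lfloor\log_2(r+1)\rfloor$. The window of radius $r$ around $m$ contains the dyadic interval of length $2^j$ through $m$, and $r<2^{j+1}$. By Theorem~\ref{Th:BP}, for large $n$ we have $P_r\le2e^{-\varphi(r)}$ for all $r\le M$ with $j>j_0$. The remaining radii are covered by taking $\kappa=2e^{\varphi(2^{j_0+1})}$. \qed

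\section{Proof of Corollary~\ref{Co:Memoryless}}\label{App:Memoryless}

\emph{Necessity.} The channel $c$ is degraded with respect to the BEC with erasure probability $2P_e(c)>0$ \cite{RU08}. So a function that is attainable on $c$ is attainable on this BEC. The BEC is a varying channel with $n=1$, whose states are $\zero$ and $\one$. It has $\operatorname{ess\,sup}h=1>1-R$, so the necessity proof of Theorem~\ref{Th:Tail} applies.

\emph{Sufficiency.} Let $R<R'<C(c)$. Assume that the zero word is sent, and let $\Lambda_i$ be the log-likelihood ratios. Gallager's function $E_0$ is given by
\[
2^{\theta-E_0(\theta)}=\E\big(1+e^{-\Lambda_1/(1+\theta)}\big)^\theta ,
\]
and some $\theta\in(0,1]$ has $E_0(\theta)\ge\theta R'$ \cite{Gallager68}.

Let $M$ be a power of two. Put $\lceil(1-R')2^{j_0}\rceil$ independent uniformly random checks on each dyadic interval of length $2^{j_0}$. On each dyadic interval of length $2^j>2^{j_0}$, put a further
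\[
a_j=\Big\lceil\frac{\varphi(2^{j+1})+j+3}{\theta\ln2}\Big\rceil
\]
such checks. By \eqref{Eq:LogSum}, the rate is at least $R$ if $j_0$ is large.

For a dyadic interval $J$, let
\[
N(J)=\sum_v\ \prod_{i:\,v_i=1}e^{-\Lambda_i/(1+\theta)},
\]
where $v$ ranges over the nonzero words on $J$ that satisfy all checks inside $J$. Maximum-likelihood decoding with these checks can fail only if $N(J)\ge1$. Its average error probability is therefore at most $\E N(J)^\theta$.

At length $2^{j_0}$, Jensen's inequality over the checks gives
\[
\E N(J)^\theta\le2^{2^{j_0}(\theta R'-E_0(\theta))}\le1 .
\]
At length $2^j>2^{j_0}$, each nonzero word passes the $a_j$ new checks with probability $2^{-a_j}$. Using Jensen's inequality, the independence of the halves $J',J''$, and induction, we get
\[
\E N(J)^\theta\le2^{-\theta a_j}\,\E\big(1+N(J')\big)^\theta\,\E\big(1+N(J'')\big)^\theta\le4\cdot2^{-\theta a_j}\le e^{-j-\varphi(2^{j+1})}\le1 .
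\]
Let $\pi_j$ be the error probability of a given code, averaged over the dyadic intervals of length $2^j$. Then
\[
\E\sum_{j>j_0}e^{\varphi(2^{j+1})}\pi_j\le\sum_{j\ge1}e^{-j}<1 .
\]
So some code has $\pi_j\le e^{-\varphi(2^{j+1})}$ for all $j>j_0$. The last paragraph of Appendix~\ref{App:Tail} converts this into the required bound on $P_r$. \qed

\begin{thebibliography}{99}
\bibitem{KRU13} S. Kudekar, T. Richardson, and R. Urbanke, ``Spatially coupled ensembles universally achieve capacity under belief propagation,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013.
\bibitem{CHPB17} Y. Cassuto, E. Hemo, S. Puchinger, and M. Bossert, ``Multi-block interleaved codes for local and global read access,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{RC18} E. Ram and Y. Cassuto, ``LDPC codes with local and global decoding,'' arXiv:1801.03951.
\bibitem{RC19} E. Ram and Y. Cassuto, ``Spatially coupled LDPC codes with sub-block locality,'' arXiv:1910.12217.
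\bibitem{RC20} E. Ram and Y. Cassuto, ``On the decoding performance of spatially coupled LDPC codes with sub-block access,'' arXiv:2010.10616.
\bibitem{ERCD22} H. Esfahanizadeh, E. Ram, Y. Cassuto, and L. Dolecek, ``A unified spatially coupled code design: Threshold, cycles, and locality,'' arXiv:2203.02052.
\bibitem{Forney94} G. D. Forney, Jr., ``Dimension/length profiles and trellis complexity of linear block codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, no. 6, 1994.
\bibitem{KS95} F. R. Kschischang and V. Sorokine, ``On the trellis structure of block codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, no. 6, 1995.
\bibitem{RB98} I. Reuven and Y. Be'ery, ``Entropy/length profiles, bounds on the minimal covering of bipartite graphs, and trellis complexity of nonlinear codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 2, 1998.
\bibitem{GHJY14} P. Gopalan, C. Huang, B. Jenkins, and S. Yekhanin, ``Explicit maximally recoverable codes with locality,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 9, 2014.
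\bibitem{BEGWY24} A. Barg, O. Elishco, R. Gabrys, G. Wang, and E. Yaakobi, ``Storage codes and recoverable systems on lines and grids,'' \emph{Des. Codes Cryptogr.}, 2024.
\bibitem{KYMP14} S. Kumar, A. J. Young, N. Macris, and H. D. Pfister, ``Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 12, 2014.
\bibitem{YJNP12} A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, ``A simple proof of threshold saturation for coupled vector recursions,'' in \emph{Proc. IEEE ITW}, 2012.
\bibitem{Pinsker67} M. S. Pinsker, ``Bounds on the probability and of the number of correctable errors for nonblock codes,'' \emph{Probl. Peredachi Inf.}, vol. 3, no. 4, 1967.
\bibitem{Sahai08} A. Sahai, ``Why do block length and delay behave differently if feedback is present?'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 5, 2008.
\bibitem{SM06} A. Sahai and S. Mitter, ``The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 8, 2006.
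\bibitem{CSS25} G. Cohen, L. J. Schulman, and P. Srivastava, ``The rate-immediacy barrier for explicit tree code constructions,'' preprint, 2025.
\bibitem{DFZ05} R. Dougherty, C. Freiling, and K. Zeger, ``Insufficiency of linear coding in network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 8, 2005.
\bibitem{Riis07} S. Riis, ``Information flows, graphs and their guessing numbers,'' \emph{Electron. J. Combin.}, vol. 14, 2007.
\bibitem{RU08} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{SS96} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 6, 1996.
\bibitem{MS84} R. J. McEliece and W. E. Stark, ``Channels with block interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, no. 1, 1984.
\bibitem{Gallager68} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
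\end{thebibliography}

\end{document}
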